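\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\Off}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\WQ}{W\Big(\frac qQ\Big)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Long Dirichlet polynomials over primitive characters]{Long Dirichlet polynomials over primitive characters without the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectured asymptotic formula for the mean square, over primitive characters of conductor about $Q$, of Dirichlet polynomials of length up to $Q^{20/11-\varepsilon}$ whose coefficients come from any product or ratio of zeta functions. For products of arbitrarily many factors this was known on the Generalized Lindel\"of Hypothesis. The proof combines an asymptotic large sieve for arbitrary coefficients with a zero-density theorem and the recently obtained zero-free half-plane for Dirichlet $L$-functions.
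\end{abstract}
\maketitle

\section{Introduction}

The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts all integral moments of a family of $L$-functions. High moments are out of reach, but one can test the recipe by replacing a power of the $L$-function with a Dirichlet polynomial of length $X$. When $X$ exceeds the conductor, new main terms should appear beside the diagonal. These are the \emph{one-swap terms} of Conrey and Keating \cite{CK}.

For primitive Dirichlet characters of conductor about $Q$, Baluyot and Turnage-Butterbaugh \cite[Conjecture 2.1]{BT} made this prediction precise. They proved it for all powers and all $X\le Q^{2-\varepsilon}$ under the Generalized Lindel\"of Hypothesis, using the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. Unconditional applications of that method to such lengths have concerned $L$-functions of degree at most four \cite{CIS,CLMR,CKLT}. For degree $k$, the unconditional range of Rodgers and Soundararajan \cite{RS} in the closely related variance problem is $X\le Q^{1+2/k-\varepsilon}$, which shrinks to the diagonal range as $k$ grows. Here we obtain the one-swap terms in a range that does not depend on $k$, and we allow ratios as well as products.

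We need some notation. For finite multisets $A,C$ of complex numbers, define $\tau_{A,C}$ by
\[
\sum_{n\ge1}\frac{\tau_{A,C}(n)}{n^s}=\prod_{\alpha\in A}\zeta(s+\alpha)\prod_{\gamma\in C}\zeta(s+\gamma)^{-1}.
\]
A star restricts a sum to primitive characters or to reduced residues, and $\flat$ restricts it to even primitive characters. The numbers of primitive and of even primitive characters modulo $q$ are $\phi^*(q)$ and $\phi^\flat(q)=\frac12\phi^*(q)+O(1)$. Fix a smooth function $W$ supported in $[1,2]$ and a smooth function $V$ on $[0,\infty)$ supported in $[0,1]$. We allow $V(0)\ne0$. Put
\[
\mathcal S=\sum_q\WQ\sumb_{\chi\bmod q}\ \sum_{m,n\ge1}\frac{\tau_{A,C}(m)\tau_{B,D}(n)\chi(m)\overline\chi(n)}{\sqrt{mn}}V\Big(\frac mX\Big)V\Big(\frac nX\Big).
\]
Let $\widetilde V$ be the Mellin transform of $V$, and write $\zeta(s)=\cX(s)\zeta(1-s)$. The diagonal and one-swap terms are
\begin{align*}
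J_0(q)&=\sum_{(n,q)=1}\frac{\tau_{A,C}(n)\tau_{B,D}(n)}{n}V\Big(\frac nX\Big)^2,\\
J_1(q)&=\sum_{\substack{\alpha\in A\\ \beta\in B}}\frac1{(2\pi i)^2}\int_{(\frac1{10})}\int_{(\frac1{10})}\widetilde V(s_1)\widetilde V(s_2)\cX(\tfrac12+\alpha+s_1)\cX(\tfrac12+\beta+s_2)\frac{X^zZ_q(\alpha,\beta;z)}{q^{\alpha+\beta+z}}\,ds_1\,ds_2,
\end{align*}
where $z=s_1+s_2$ and
\begin{equation}\label{eq:Z}
Z_q(\alpha,\beta;z)=\sum_{(n,q)=1}\frac{\tau_{A\setminus\{\alpha\}\cup\{-\beta-z\},C}(n)\,\tau_{B\setminus\{\beta\}\cup\{-\alpha-z\},D}(n)}{n^{1+z}}.
\end{equation}
As always in the recipe, \eqref{eq:Z} stands for its Euler product, continued by extracting zeta factors. A convergent expression is given in Lemma \ref{lem:euler}.

\begin{thm}\label{thm:main}
Fix $k\ge4$ and $\eta>0$. Let $A,B,C,D$ be multisets of at most $k$ complex numbers, each of size $O(1/\log Q)$. Suppose that either
\begin{enumerate}
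\item[(i)] $1\le X\le Q^{20/11-\eta}$, or
\item[(ii)] $C=D=\emptyset$ and $1\le X\le Q^{k/(k-2)-\eta}$.
\end{enumerate}
Then, for some $\delta=\delta(\eta)>0$,
\[
\mathcal S=\sum_q\WQ\phi^\flat(q)\big(J_0(q)+J_1(q)\big)+O(Q^{2-\delta}).
\]
\end{thm}

Ratios give access to primes. The following mean value governs the pair correlation of zeros in this family beyond the diagonal range. It was evaluated under the Generalized Riemann Hypothesis, with slightly different weights and for $X\le Q^{2-\varepsilon}$, by Chandee, Lee, Liu and Radziwi{\l}{\l} \cite{CLLR}.

\begin{cor}\label{cor:primes}
Let $V$ be real and vanish near $0$. For $Q\le X\le Q^{20/11-\eta}$,
\[
\sum_q\WQ\sumb_{\chi\bmod q}\Big|\sum_n\frac{\Lambda(n)\chi(n)}{\sqrt n}V\Big(\frac nX\Big)\Big|^2=\int_0^\infty V(x)^2\frac{dx}x\sum_q\WQ\phi^\flat(q)\log q+O(Q^2).
\]
\end{cor}

The main new tool is an asymptotic large sieve in which nothing is assumed about the coefficients. For finitely supported sequences $a,b$ on $\mathbb Z$, define the off-diagonal form
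\[
\Off(a,b)=\sum_q\WQ\sumstar_{\chi\bmod q}\ \sum_{m\ne n}a_mb_n\chi(m)\overline\chi(n).
\]
Write $\|a\|$ for the $\ell^2$-norm and $\widehat a(\theta)=\sum_na_ne(n\theta)$. For real $x$, $\|x\|$ is the distance to $\mathbb Z$. Put
\[
\M(N,L)=\{\theta\in\mathbb R/\mathbb Z:\ \|r\theta\|\le1/L\text{ for some }1\le r\le N/L\},\qquad\|a\|_\M^2=\int_\M|\widehat a(\theta)|^2d\theta.
\]

\begin{thm}\label{thm:als}
Fix $\eta,\kappa\in(0,1)$. Let $Q\le N\le Q^{2-\eta}$ and $\M=\M(N,Q^{1-\kappa})$. There is $\delta=\delta(\eta,\kappa)>0$ such that, for all complex sequences $a,b$ supported in $[-N,N]$,
\[
\Off(a,b)\ll Q^2\|a\|_\M\|b\|_\M+Q^{2-\delta}\|a\|\|b\|.
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:main}(i) and Corollary \ref{cor:primes} use the zero-free half-plane from the recent preprint \cite{OAI}, quoted below as Lemma \ref{lem:qrh}. Any fixed abscissa less than $1$ would serve. Theorem \ref{thm:als} and Theorem \ref{thm:main}(ii) do not use it.
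\end{rem}

\begin{rem}
Case (ii) gives the whole range $X\le Q^{2-\eta}$ when $k=4$. For larger $k$ we fall short of that range, and lengths between $Q^{20/11}$ and $Q^2$ remain open. The only obstacle is the exponent in Lemma \ref{lem:density}: with the density hypothesis in its place, the same proof reaches $Q^{2-\eta}$. We do not treat the additional twists allowed in \cite{BT}.
\end{rem}

\section{A sketch of the proof}

We ignore coprimality conditions and smooth weights in this section. By orthogonality, $\Off(a,b)$ is a weighted count of solutions to $m-n=dh$ with $d$ of size up to $Q$. As in \cite{CIS}, when $d$ is large we pass to the complementary divisor $h$, which has size about $H=N/Q<\sqrt N$. The usual next step is to expand in characters modulo $h$. Chandee, Li, Matom\"aki and Radziwi{\l}{\l} \cite{CLMR} showed for the eighth moment that the drop in conductor lets one bound these characters by the large sieve, with no hypothesis. For many factors this is not enough. In particular a character of small conductor occurs for many $h$, and bounding its occurrences separately requires very strong cancellation.

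We instead use the switch only to estimate the Fourier transform of the kernel in $m-n$. This transform is small outside the arcs $\M$, whose denominators go up to about $H$. So we may project $a$ and $b$ onto $\M$, and then bound the projections by the large sieve for the \emph{original} family. This proves Theorem \ref{thm:als}.

Next we compare our coefficients $a$ with a truncated Ramanujan expansion $a^0$. Roughly,
\[
\|a-a^0\|_\M^2\ll\sum_\rho N^{2\re\rho-2},
\]
where $\rho$ runs over the zeros of analytic conductor at most $H$ of all primitive $L$-functions. Each zero now occurs only once. About $H^{(40/9)(1-\sigma)}$ of them, at most, have real part exceeding $\sigma$. Since $\sigma$ stays away from $1$, we save a power when $H^{20/9}<N$, that is, when $N<Q^{20/11}$.

It remains to compute $\Off(a^0,b^0)$. Poisson summation turns $\sum a^0_n\chi(n)$ into a short sum over fractions, and for such sums only the diagonal matters. This dual diagonal produces $J_1$.

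The link between variances over moduli and the circle method goes back to Goldston and Vaughan \cite{GV} and, for general sequences, to Harper and Soundararajan \cite{HS}. The latter also use truncated Ramanujan expansions.

Throughout, $Q$ is large and $\varepsilon>0$ is arbitrarily small, with a value that may change from line to line. We call a quantity negligible if it is $O(Q^{-100})$. The Ramanujan sum is $c_r(n)$.

\section{Large sieve, moments and zeros}

We collect the results that we quote. The first is in \cite[Chapters 7 and 13]{IK}.

\begin{lem}\label{lem:ls}
If $a$ is supported in an interval of length $N\ge1$, then
\[
\sum_{r\le R}\ \sumstar_{j\bmod r}|\widehat a(j/r)|^2+\sum_{r\le R}\ \sumstar_{\chi\bmod r}\Big|\sum_na_n\chi(n)\Big|^2\ll(R^2+N)\|a\|^2.
\]
If $(j,r)=1$, $|\theta-j/r|\le r^{-2}$ and $U,N\ge1$, then
\begin{equation}\label{eq:vin}
\sum_{v\le U}\min\Big(\frac Nv,\frac1{\|v\theta\|}\Big)\ll\Big(\frac Nr+r+U\Big)\log(2rUN).
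\end{equation}
\end{lem}

For case (ii) we need the following bound \cite[Proposition 3.2]{CLMR}.

\begin{lem}\label{lem:eighth}
For $R,T\ge3$ and $0\le c\le1/100$,
\[
\sum_{r\le R}\sum_{\chi\bmod r}\int_{-T}^T|L(\tfrac12+c+it,\chi)|^8dt\ll R^2T^2(\log RT)^{16}.
\]
\end{lem}

For case (i) we need two results on zeros. Let $N(\sigma,T,\psi)$ count the zeros of $L(s,\psi)$ with $\re s\ge\sigma$ and $|\im s|\le T$. The first result is a weak form of a theorem of Heath-Brown \cite[Theorem 2]{HB}, who has $T^{6/5}$ in place of $T^2$. The second is from \cite{OAI}.

\begin{lem}\label{lem:density}
For $R,T\ge1$ and $1/2\le\sigma\le1$,
\[
\sum_{r\le R}\ \sumstar_{\psi\bmod r}N(\sigma,T,\psi)\ll(R^2T^2)^{\frac{20}9(1-\sigma)+\varepsilon}.
\]
\end{lem}

\begin{lem}\label{lem:qrh}
No Dirichlet $L$-function has a zero with $\re s>7/8$.
\end{lem}

We also use a standard bound of Littlewood.

\begin{lem}\label{lem:littlewood}
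Let $\psi$ be primitive of conductor at most $Q^3$, let $|t|\le Q^3$, and let $1/2\le\sigma\le7/8$. Suppose that $L(s,\psi)\ne0$ for $\re s>\sigma$, $|\im s-t|\le2$. Then $L(s,\psi)^{\pm1}\ll Q^\varepsilon$ whenever $\im s=t$, $\re s\ge\sigma+\varepsilon$ and $|s-1|\ge1/20$.
\end{lem}

\begin{proof}
Apply the Borel--Carath\'eodory and three circles theorems to $\log L(s,\psi)$ on discs centred at $2+it$, as in \cite[Theorem 14.2]{Ti}. This gives $\log L(s,\psi)\ll(\log Q)^{\vartheta}$ with $\vartheta=\vartheta(\varepsilon)<1$. For trivial $\psi$, use $(s-1)\zeta(s)/(s+1)$ instead.
\end{proof}

Finally we record a variant of Gallagher's lemma.

\begin{lem}\label{lem:gallagher}
Let $1\le M\le Q^3$ and $1/M\le\Xi\le1$. Let $\nu$ be a complex measure on $[M/2,2M]$ of total variation at most $Q^{10}$, and put $\mathcal D(t)=\int x^{-it}d\nu(x)$. Then
\[
\int_{|\xi|\le\Xi}\Big|\int e(\xi x)\,d\nu(x)\Big|^2d\xi\ll\frac1M\int_{|t|\le Q^\varepsilon\Xi M}|\mathcal D(t)|^2dt+Q^{-100}.
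\]
\end{lem}

\begin{proof}
Take a smooth $\omega$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. By Mellin inversion,
\[
\int e(\xi x)\,d\nu(x)=\frac1{2\pi}\int_{\mathbb R}\mathcal D(t)\int_0^\infty\omega(y/M)e(\xi y)y^{it}\frac{dy}y\,dt.
\]
The inner integral is $O_J((\Xi M/|t|)^J)$ for every $J$, so we may restrict to $|t|\le Q^\varepsilon\Xi M$. Now apply Plancherel's theorem, first for the Fourier transform in $y$ and then for the Mellin transform.
\end{proof}

\section{Treatment of $\Off(a,b)$}

In this section we prove Theorem \ref{thm:als}. Put $Y=Q^{\min(\kappa/9,\eta/20)}$, so that $Y^{10}\sqrt N\le Q$. Write $a^{(f)}_m=a_m\mathbf 1_{f\mid m}$.

\subsection{Removing the coprimality conditions}
For positive integers $g,u$ let
\[
K_{g,u}(\ell)=\sum_{g\mid r}W\Big(\frac{ru}Q\Big)c_r(\ell)=\sum_{d\mid\ell}d\sum_{c:\,g\mid cd}\mu(c)W\Big(\frac{cdu}Q\Big).
\]
Clearly $K_{g,u}(\ell)\ll Q|\ell|^\varepsilon$ for $\ell\ne0$.

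\begin{lem}\label{lem:trunc}
There is a bilinear form $\Off_Y$ such that
\[
\Off(a,b)=\Off_Y(a,b)+O(Q^{2+\varepsilon}Y^{-1/2}\|a\|\|b\|)
\]
for all $a,b$ supported in $[-2N,2N]$. It is a linear combination, with coefficients of modulus at most $1$, of at most $Y^5$ forms
\begin{equation}\label{eq:basic}
\sum_{m\ne n}a^{(f_1)}_mb^{(f_2)}_nK_{g,u}(m-n)\qquad(f_1,f_2,u\le Y,\ g\le Y^4).
\end{equation}
\end{lem}

\begin{proof}
For $(mn,q)=1$ we have
\begin{equation}\label{eq:orth}
\sumstar_{\chi\bmod q}\chi(m)\overline\chi(n)=\sum_{d\mid(q,m-n)}\phi(d)\mu(q/d)=\sum_{\substack{ru=q\\(r,u)=1}}\frac{\mu(u)}u\frac{\phi(r)}rc_r(m-n).
\end{equation}
The second equality is checked at prime powers $q$. Expand $\phi(r)/r$ and the conditions $(m,q)=(n,q)=1$ by M\"obius inversion. This gives
\[
\Off(a,b)=\sum_{(r,u)=1}W\Big(\frac{ru}Q\Big)\frac{\mu(u)}u\sum_{t\mid r}\frac{\mu(t)}t\sum_{f_1,f_2\mid ru}\mu(f_1)\mu(f_2)\sum_{m\ne n}a^{(f_1)}_mb^{(f_2)}_nc_r(m-n).
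\]
Let $\Off_Y$ be the part with $u,t,f_1,f_2\le Y$. After one more M\"obius inversion, for $(r,u)=1$, it has the stated shape.

The values $a_0,b_0$ do not affect $\Off$, and they contribute $O(Y^5Q^{1+\varepsilon}\sqrt N\|a\|\|b\|)$ to $\Off_Y$. We may therefore assume that $a_0=b_0=0$. Then $\sum_f\|a^{(f)}\|^2\ll Q^\varepsilon\|a\|^2$, and similarly for $b$.

The innermost sum above is at most $(E_r(a^{(f_1)})E_r(b^{(f_2)}))^{1/2}$ in absolute value, where
\[
E_r(a)=\sumstar_{j\bmod r}|\widehat a(j/r)|^2+r\|a\|^2.
\]
We claim that, for squarefree $f\le2N$,
\begin{equation}\label{eq:Er}
\sum_{r\le2Q/u,\ f\mid ru}E_r(a^{(f)})\ll Q^\varepsilon\Big(\frac{Q^2}{uf}+N\Big)\|a^{(f)}\|^2.
\end{equation}
Fix $f_0=(f,r)$ and write $r=f_0r'$. Then $uf_0\ge f$. As $j$ varies, $jf/r$ runs over the reduced fractions with denominator $r'$, each at most $f_0$ times. The large sieve for the sequence $(a_{fm})_m$ bounds the contribution of this $f_0$ by $O(f_0((Q/uf_0)^2+N/f)\|a^{(f)}\|^2)$. This also covers the terms $r\|a^{(f)}\|^2$, and \eqref{eq:Er} follows.

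For each $u$, apply the Cauchy--Schwarz inequality in $r,f_1,f_2$, the divisor bound and \eqref{eq:Er}. Then sum over $u\le2Q$ with weight $1/u$. The terms with $\max(u,f_1,f_2)>Y$ contribute $O(Q^{1+\varepsilon}(Q^2/Y+N)^{1/2}\|a\|\|b\|)$. Those with $t>Y$ contribute $O(Q^{2+\varepsilon}Y^{-1}\|a\|\|b\|)$.
\end{proof}

\subsection{The complementary divisor}
The form \eqref{eq:basic} equals
\begin{equation}\label{eq:circle}
\int_0^1\widehat{a^{(f_1)}}(\theta)\,\widehat{b^{(f_2)}}(-\theta)\,\Phi(\theta)\,d\theta,\qquad\Phi(\theta)=\sum_{0<|\ell|\le4N}K_{g,u}(\ell)e(\ell\theta).
\end{equation}
Put $L_1=Q/Y^6$ and $\M_0=\M(N,L_1)$.

\begin{lem}\label{lem:minor}
For $\theta\notin\M_0$ we have $\Phi(\theta)\ll Q^{2+\varepsilon}Y^{-6}$.
\end{lem}

\begin{proof}
Write $\ell=dh$ in the definition of $K_{g,u}$. For each $d\le\sqrt N$ we sum over $h$, which gives $O(Q\min(N/d,\|d\theta\|^{-1}))$.

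When $d>\sqrt N$, we fix $0<|h|\le4\sqrt N$ and $c\le2Q$ and sum over $d$. Here $d$ runs over the multiples of $g'=g/(g,c)$ in $(\sqrt N,4N/|h|]$. The weight $dW(cdu/Q)$ has supremum and total variation $O(Q/c)$. By partial summation, the sum over $d$ is
\[
\ll\frac Qc\min\Big(\frac N{|h|g'},\frac1{\|hg'\theta\|}\Big).
\]
Altogether
\[
\Phi(\theta)\ll Q\log Q\sum_{v\le4Y^4\sqrt N}\min\Big(\frac Nv,\frac1{\|v\theta\|}\Big).
\]
By Dirichlet's theorem there is a reduced fraction $j/r$ with $r\le L_1$ and $|\theta-j/r|\le1/(rL_1)$. Since $\theta\notin\M_0$, we have $r>N/L_1$. Also $Y^4\sqrt N\le L_1$, so the lemma follows from \eqref{eq:vin}.
\end{proof}

\subsection{Projection onto the major arcs}
Let $\M_1$ be the union of the translates $\M_0+j/f$ with $f\le Y$ and $j\in\mathbb Z$. If $\theta$ is within $2Y/N$ of $\M_1$, then $\|r\theta\|\le3Y^2/L_1$ for some $r\le YN/L_1$. Since $3Y^8\le Q^\kappa$, such $\theta$ lie in $\M$.

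Fix a real even $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\int\varphi^2=1$. Then $N\sum_{l\in\mathbb Z}|\widehat\varphi(N(\theta+l))|^2$ is a non-negative trigonometric polynomial of degree at most $N$. Its integral is $1$, and its mass outside $\|\theta\|\le Y/N$ is negligible. Let $\Psi$ be its convolution with the indicator function of the $Y/N$-neighbourhood of $\M_1$. Then $0\le\Psi\le1$, the function $1-\Psi$ is negligible on $\M_1$, and $\Psi$ is negligible outside $\M$.

Write $a=a^++a^-$ with $\widehat{a^+}=\Psi\widehat a$, and do the same for $b$. These sequences are supported in $[-2N,2N]$. For $f\le Y$, the Fourier transform of $(a^-)^{(f)}$ is $f^{-1}\sum_{j\bmod f}\widehat{a^-}(\theta+j/f)$. Its $L^2$-norm on $\M_0$ is $O(Q^{-100}\|a\|)$. We use the trivial bound for $\Phi$ on $\M_0$ and Lemma \ref{lem:minor} elsewhere in \eqref{eq:circle}, and find that
\[
|\Off_Y(a^-,b)|+|\Off_Y(a^+,b^-)|\ll Q^{2+\varepsilon}Y^{-1}\|a\|\|b\|.
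\]
Two applications of Lemma \ref{lem:trunc} now give
\[
\Off(a,b)=\Off(a^+,b^+)+O(Q^{2+\varepsilon}Y^{-1/2}\|a\|\|b\|).
\]
By the multiplicative large sieve and a trivial estimate for the diagonal, $\Off(a^+,b^+)\ll Q^2\|a^+\|\|b^+\|$. Finally $\|a^+\|\le\|a\|_\M+O(Q^{-100}\|a\|)$, and similarly for $b$. This proves Theorem \ref{thm:als}.\qed

\section{Splitting $\mathcal S$}

We turn to Theorem \ref{thm:main}. Put $\fa=20/9$ in case (i) and $\fa=k/2$ in case (ii), so that $\fa\ge2$. We may assume that $\eta$ is small, and we set
\[
N=Q^{\fa/(\fa-1)-\eta},\quad\kappa=\frac\eta{10},\quad L_0=Q^{1-\kappa},\quad L=Q^{1-\kappa/2},\quad R_0=\frac N{L_0},\quad\M=\M(N,L).
\]
Thus $X\le N$ and $Q\le N\le Q^{2-\eta}$.

The sums $\mathcal S$ and $J_0$ are holomorphic in the shifts. The individual terms of $J_1$ have at most simple poles where two elements of $A$, or two of $B$, coincide. These poles cancel because $J_1$ is symmetric. By the maximum principle we may therefore assume that the $i$th elements of $A$ and of $B$ have modulus $ic_0/\log Q$, for a large constant $c_0$. In particular, distinct elements of $A$, or of $B$, are $\gg1/\log Q$ apart.

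Write $\lambda=\tau_{A,C}$. For $\alpha\in A$ define
\begin{gather*}
u_\alpha(d)=\tau_{A\setminus\{\alpha\},C}(d)d^{\alpha-1},\qquad U_{\alpha,p}(j)=\sum_{i\ge j}u_\alpha(p^i),\\
P_\alpha(r)=\frac{\prod_{\alpha'\in A\setminus\{\alpha\}}\zeta(1+\alpha'-\alpha)}{\prod_{\gamma\in C}\zeta(1+\gamma-\alpha)}\prod_{p^j\|r}\frac{U_{\alpha,p}(j)}{U_{\alpha,p}(0)}.
\end{gather*}
Note that $U_{\alpha,p}(0)\asymp1$ is the Euler factor at $p$ of the zeta quotient $P_\alpha(1)$. We have $P_\alpha(r)\ll(Qr)^\varepsilon/r$.

\begin{lem}\label{lem:residue}
The residue of $\sum_n\lambda(n)c_r(n)n^{-s}$ at $s=1-\alpha$ is $\phi(r)P_\alpha(r)$.
\end{lem}

\begin{proof}
We have $\lambda(n)n^\alpha=\sum_{d\mid n}d\,u_\alpha(d)$. If $p^j\|r$ with $j\ge0$, the Euler factor at $p$, evaluated at $s=1-\alpha$, is
\[
\sum_{l\ge0}u_\alpha(p^l)\sum_{i\ge l}c_{p^j}(p^i)p^{l-i}=(1-1/p)^{-1}\phi(p^j)U_{\alpha,p}(j),
\]
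because the inner sum vanishes for $l<j$. The lemma follows by comparison with the case $r=1$.
\end{proof}

Fix a smooth function $\varrho$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put
\[
v_\alpha(x)=|x|^{-1/2-\alpha}V(|x|/X),\qquad v_{\alpha,r}(x)=v_\alpha(x)\varrho\Big(\frac{|x|}{rL_0}\Big).
\]
Define even sequences, vanishing at $n=0$, by
\[
a_n=\frac{\lambda(|n|)}{\sqrt{|n|}}V\Big(\frac{|n|}X\Big),\qquad a^0_n=\sum_{\alpha\in A}\sum_{r\ge1}P_\alpha(r)c_r(n)v_{\alpha,r}(n).
\]
Only $r\le R_0$ contribute. Since $|c_r(n)|\le(r,n)$, both sequences are $O(Q^\varepsilon|n|^{-1/2})$, and so their norms are $O(Q^\varepsilon)$. Define $b$ and $b^0$ in the same way from $B$ and $D$. The auxiliary objects attached to $B,D$ will carry a prime, as in $P'_\beta(r)$.

Odd characters annihilate even sequences. Separating the terms $m=n$, we therefore get
\begin{equation}\label{eq:split}
4\mathcal S=2\sum_q\WQ\phi^*(q)J_0(q)+\Off(a^0,b^0)+\Off(a-a^0,b)+\Off(a^0,b-b^0).
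\end{equation}
In the next two sections we prove the following.

\begin{prop}\label{prop:error}
We have $\|a-a^0\|_\M+\|b-b^0\|_\M\ll Q^{-\kappa/4+\varepsilon}$.
\end{prop}

\begin{prop}\label{prop:model}
We have $J_1(q)\ll Q^\varepsilon$ for $Q\le q\le2Q$, and
\[
\Off(a^0,b^0)=2\sum_q\WQ\phi^*(q)J_1(q)+O(Q^{2-\kappa/2+\varepsilon}).
\]
\end{prop}

By Theorem \ref{thm:als} and Proposition \ref{prop:error}, the last two terms of \eqref{eq:split} are $O(Q^{2-\delta})$ for some $\delta>0$. Theorem \ref{thm:main} then follows from Proposition \ref{prop:model} and $\phi^*(q)=2\phi^\flat(q)+O(1)$.

\section{Bounding $\|a-a^0\|_\M$}

\begin{lem}\label{lem:major}
Let $Q^{1/2}\le M\le Q^2$ and $1\le H\le M^{1/\fa}$. Let $\omega$ be smooth and supported in $[1/2,2]$, with $\omega^{(i)}\ll_i1$. For $(j,r)=1$ put
\[
\mathcal E_{j/r}(\xi)=\sum_n\lambda(n)\omega\Big(\frac nM\Big)e\Big(\frac{nj}r+n\xi\Big)-\sum_{\alpha\in A}P_\alpha(r)\int_0^\infty x^{-\alpha}\omega\Big(\frac xM\Big)e(\xi x)\,dx.
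\]
Then
\[
\Sigma:=\sum_{r\le H}\ \sumstar_{j\bmod r}\int_{|\xi|\le H/(rM)}|\mathcal E_{j/r}(\xi)|^2d\xi\ll Q^\varepsilon M\Big(\frac{H^\fa}M\Big)^{1/4}.
\]
\end{lem}

\begin{proof}
We sort $n$ according to $d=(n,r)$ and expand the additive character in characters modulo $\ell=r/d$. Let $\psi_\ell$ be the character modulo $\ell$ induced by $\psi$, and let $\mathfrak g$ denote the Gauss sum. For $\re s\ge2$,
\[
\sum_n\frac{\lambda(n)e(nj/r)}{n^s}=\sum_{r_0\mid r}\ \sumstar_{\psi\bmod r_0}\psi(j)F_r(s,\psi),
\]
where
\[
F_r(s,\psi)=\sum_{\substack{d\ell=r\\r_0\mid\ell}}\frac{\mathfrak g(\overline\psi_\ell)}{\phi(\ell)d^s}\sum_{(n,\ell)=1}\frac{\lambda(dn)\psi(n)}{n^s}.
\]
The last series differs from $L_\lambda(s,\psi)=\prod_{\alpha\in A}L(s+\alpha,\psi)\prod_{\gamma\in C}L(s+\gamma,\psi)^{-1}$ only in the Euler factors at $p\mid r$. Hence $F_r/L_\lambda$ is holomorphic for $\re s\ge1/2$, and it is $O(Q^{O(1)})$ there. Write $r=r_0r_1$. Since $|\mathfrak g(\overline\psi_\ell)|\le\sqrt{r_0}$, we have
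\begin{equation}\label{eq:Fr}
F_r(s,\psi)\ll Q^\varepsilon\frac{\sqrt{r_0}}r\,r_1^{1-\re s}\,|L_\lambda(s,\psi)|\qquad(1/2\le\re s\le1).
\end{equation}
Averaging over $j$ shows that $F_r(s,1)=\phi(r)^{-1}\sum_n\lambda(n)c_r(n)n^{-s}$. By Lemma \ref{lem:residue}, its residue at $1-\alpha$ is $P_\alpha(r)$.

Lemma \ref{lem:gallagher} and orthogonality in $j$ give
\begin{equation}\label{eq:Sigma}
\Sigma\ll1+\sum_{r=r_0r_1\le H}\ \sumstar_{\psi\bmod r_0}\int_{|t|\le Q^\varepsilon H/r}\frac rM|\mathcal D_r(t,\psi)|^2dt,
\end{equation}
where
\[
\mathcal D_r(t,\psi)=\frac1{2\pi i}\int_{(2)}F_r(s+it,\psi)\widetilde\omega(s)M^sds-\mathbf 1_{r_0=1}\sum_{\alpha\in A}P_\alpha(r)\widetilde\omega(1-\alpha-it)M^{1-\alpha-it}.
\]
The subtracted terms are exactly the residues of the integrand at $s=1-\alpha-it$. We split the sum over $r_0$ into dyadic ranges $R\le r_0<2R$. The integral then runs over $|t|\le T$ with $RT\ll Q^\varepsilon H/r_1$.

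\emph{Case (ii).} Move the contour to $\re s=1/2+\varepsilon$. By \eqref{eq:Fr}, for any fixed $J$,
\[
\frac rM|\mathcal D_r(t,\psi)|^2\ll Q^\varepsilon\int_{\mathbb R}|L_\lambda(\tfrac12+\varepsilon+it+iy,\psi)|^2\frac{dy}{(1+|y|)^J}.
\]
We have $|L_\lambda(s,\psi)|^2\ll1+\sum_\alpha|L(s+\alpha,\psi)|^{2k}$. Use Lemma \ref{lem:eighth} for eight of these $2k$ factors and the convexity bound for the others. This gives
\[
\Sigma\ll Q^\varepsilon\sum_{r_1\le H}(H/r_1)^{2+(2k-8)/4}\ll Q^\varepsilon H^\fa,
\]
which suffices because $H^\fa\le M$.

\emph{Case (i).} Let $\sigma(t,\psi)$ be the maximum of $1/2$ and the real parts of the zeros $\rho$ of $L(s,\psi)$ with $|\im\rho-t|\le3Q^\varepsilon$. By Lemma \ref{lem:qrh}, $\sigma(t,\psi)\le7/8$. Choose $y_0\in[Q^\varepsilon,2Q^\varepsilon]$ with $|y_0-|t||\ge1$. Move the part $|\im s|\le y_0$ of the contour to $\re s=\sigma(t,\psi)+2\varepsilon$.

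By Lemma \ref{lem:littlewood} and the rapid decay of $\widetilde\omega$, the horizontal segments and the rest of the line $\re s=2$ are negligible. If the poles at $1-\alpha-it$ are not crossed, the subtracted terms are negligible too. Hence \eqref{eq:Fr} gives
\[
\frac rM|\mathcal D_r(t,\psi)|^2\ll Q^\varepsilon\frac M{r_1}\Big(\frac{r_1}M\Big)^{2-2\sigma(t,\psi)}.
\]
Moreover, for $1/2\le\sigma\le7/8$,
\[
\sum_{r_0<2R}\ \sumstar_{\psi\bmod r_0}\operatorname{meas}\{|t|\le T:\sigma(t,\psi)\ge\sigma\}\ll Q^\varepsilon(H/r_1)^{2\fa(1-\sigma)}.
\]
For $\sigma>1/2$ this follows from Lemma \ref{lem:density}, and for $\sigma=1/2$ it is trivial since $\fa\ge2$. Divide $[1/2,7/8]$ into intervals of length $1/\log Q$. Then \eqref{eq:Sigma} yields
\[
\Sigma\ll Q^\varepsilon M\sum_{r_1\le H}\frac1{r_1}\max_{1/2\le\sigma\le7/8}\Big(\frac{H^\fa}{r_1^{\fa-1}M}\Big)^{2-2\sigma}\ll Q^\varepsilon M\Big(\frac{H^\fa}M\Big)^{1/4}.\qedhere
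\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
By evenness and a smooth dyadic partition of unity, it suffices to treat $x_n=(a_n-a^0_n)\omega_0(n/M)$. Here $\omega_0$ is a fixed smooth function supported in $[1/2,2]$, and $1\le M\le2X$. The set $\M$ is covered by the arcs $|\theta-j/r|\le1/(rL)$ with $r\le N/L$ and $(j,r)=1$. Put $H=M/(4L_0)$.

Consider first the arcs with $R\le r<2R$, where $\max(H,1)\le R\le N/L$. By the additive large sieve they contribute to $\|x\|_\M^2$
\[
\ll Q^\varepsilon\frac{R^2+M}{RL}\ll Q^\varepsilon\Big(\frac N{L^2}+\frac{L_0}L\Big)\ll Q^{-\kappa/2+\varepsilon}.
\]

Now let $r\le H$ and $\theta=j/r+\xi$ with $|\xi|\le1/(rL)\le H/(rM)$. In the sum $\sum_na^0_n\omega_0(n/M)e(n\theta)$, open the Ramanujan sums and apply Poisson summation. The frequencies that occur are fractions with denominator at most $8H$. Apart from $j/r$, they are all at distance at least $1/(16H^2)$ from $\theta$. Since $M/H^2\ge Q^{\eta/2}$, their contribution is negligible. Also $\varrho(y/rL_0)=1$ for $y\ge M/2$. It follows that
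\[
\widehat x(\theta)=M^{-1/2}\mathcal E_{j/r}(\xi)+O(Q^{-100}),\qquad\text{with }\ \omega(y)=y^{-1/2}V(yM/X)\omega_0(y).
\]
Finally $H^\fa/M\ll N^{\fa-1}L_0^{-\fa}\le Q^{-\eta/2}$. By Lemma \ref{lem:major}, these arcs contribute $O(Q^{-\eta/8+\varepsilon})$.
\end{proof}

\section{Evaluating $\Off(a^0,b^0)$}

In this section $Q\le q\le2Q$, and $r,r'$ are coprime to $q$. For functions on $\mathbb R$ we write $\widehat h(\xi)=\int h(x)e(-\xi x)dx$. The symbol $\lesssim$ suppresses a factor $(Qr(1+|\xi|))^\varepsilon$.

\subsection{The dual sums}
If $(n,q)=1$ and $l\mid q^\infty$, then $c_{rl}(n)=\mu(l)c_r(n)$. Hence, for $(n,q)=1$,
\begin{equation}\label{eq:hr}
a^0_n=\sum_{(r,q)=1}c_r(n)h_r(n),\qquad h_r=\sum_{\alpha\in A}\sum_{l\mid q}\mu(l)P_\alpha(rl)v_{\alpha,rl}.
\end{equation}
Let $h^\infty_r$ be the same expression with $v_\alpha$ in place of $v_{\alpha,rl}$. Since $U_{\alpha,p}(0)-U_{\alpha,p}(1)=1$, we have
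\[
h^\infty_r=\sum_{\alpha\in A}P_{\alpha,q}(r)v_\alpha,\qquad P_{\alpha,q}(r)=P_\alpha(r)\prod_{p\mid q}U_{\alpha,p}(0)^{-1}.
\]
A smooth dyadic piece of $v_\alpha$ or $v_{\alpha,rl}$ at scale $|x|\asymp y$ has Fourier transform $O_J(y^{1/2-\re\alpha}(1+y|\xi|)^{-J})$. Summing over the pieces gives
\begin{equation}\label{eq:hhat}
\begin{gathered}
\widehat h_r(\xi)\lesssim\frac{|\xi|^{-1/2}}{r(1+rL_0|\xi|)^{10}},\qquad\widehat h^\infty_r(\xi)\lesssim\frac{\min(X,|\xi|^{-1})^{1/2}}r,\\
\widehat h^\infty_r(\xi)-\widehat h_r(\xi)\lesssim\frac{(rL_0)^{1/2}}r.
\end{gathered}
\end{equation}
The same bounds hold after applying $\xi\frac d{d\xi}$ to the left-hand sides.

Let $\chi$ be primitive modulo $q$. By the Chinese remainder theorem,
\[
c_r(n)\chi(n)=\frac{\chi(r)}{\mathfrak g(\overline\chi)}\ \sumstar_{m\bmod rq}\overline\chi(m)e\Big(\frac{mn}{rq}\Big).
\]
Since $h_r$ is even, Poisson summation gives
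\[
\sum_na^0_n\chi(n)=\frac1{\mathfrak g(\overline\chi)}\sum_{r\le R_0}\sum_{(m,r)=1}\chi(r)\overline\chi(m)\widehat h_r\Big(\frac m{rq}\Big).
\]
Multiply this by the corresponding formula for $\sum_nb^0_n\overline\chi(n)$, with variables $r',m'$. Use $\mathfrak g(\chi)\mathfrak g(\overline\chi)=\chi(-1)q$ and replace $m'$ by $-m'$. The dependence on $\chi$ is then $\chi(rm')\overline\chi(r'm)$.

If $rm'\ne r'm$, then by \eqref{eq:orth}
\[
\sum_{q\le2Q}\Big|\ \sumstar_{\chi\bmod q}\chi(rm')\overline\chi(r'm)\Big|\ll Q|rm'-r'm|^\varepsilon.
\]
By \eqref{eq:hhat}, $\widehat h_r(m/rq)\lesssim(Q/r|m|)^{1/2}(1+|m|Q^{-\kappa})^{-10}$ uniformly in $q$. After summing over $\chi$ and $q$, these terms therefore contribute $O(Q^{1+\kappa+\varepsilon}R_0)=O(Q^{2-\kappa})$.

If $rm'=r'm$, then $r=r'$ and $m=m'$. Writing $G_r=\widehat h_r\widehat h'_r$, we obtain
\begin{multline}\label{eq:full}
\sum_q\WQ\sumstar_{\chi\bmod q}\ \sum_{m,n}a^0_mb^0_n\chi(m)\overline\chi(n)\\
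=\sum_q\WQ\frac{\phi^*(q)}q\sum_{(r,q)=1}\sum_{(m,rq)=1}G_r\Big(\frac m{rq}\Big)+O(Q^{2-\kappa}).
\end{multline}

To get $\Off(a^0,b^0)$ we must subtract the terms $m=n$ on the left. We claim that
\begin{equation}\label{eq:diag}
\sum_{(n,q)=1}a^0_nb^0_n=\sum_{(r,q)=1}\frac{\phi(rq)}q\int_{\mathbb R}G_r(\xi)\,d\xi+O(Q^{-\kappa+\varepsilon}).
\end{equation}
Insert \eqref{eq:hr} and detect $(n,q)=1$ by $\sum_{d\mid(n,q)}\mu(d)$. The sum over $r$ in \eqref{eq:hr} is $O(Q^\varepsilon|n|^{-1/2})$ for every $n\ne0$, so the terms $d>Q^\kappa$ go into the error.

For $d\le Q^\kappa$, the function $\mathbf 1_{d\mid n}c_r(n)c_{r'}(n)$ has mean $\mathbf 1_{r=r'}\phi(r)/d$. Its period is at most $drr'\le Q^{-\kappa}\max(r,r')L_0$. On the other hand, $h_rh'_{r'}$ is supported in $|x|\ge\max(r,r')L_0$. Hence only the zero frequency matters in Poisson summation. Completing the sum over $d$ and applying Plancherel's theorem gives \eqref{eq:diag}.

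\subsection{Removing the truncation}
Let
\[
E(y)=\#\{1\le m\le y:(m,rq)=1\}-\frac{\phi(rq)}{rq}y\ll\min(y,(rq)^\varepsilon),
\]
and define
\[
\Delta_r(G)=-\frac2q\int_0^\infty E(rq\xi)\frac{dG}{d\xi}\,d\xi.
\]
By \eqref{eq:full}, \eqref{eq:diag} and partial summation,
\begin{equation}\label{eq:ODelta}
\Off(a^0,b^0)=\sum_q\WQ\phi^*(q)\sum_{(r,q)=1}\Delta_r(G_r)+O(Q^{2-\kappa+\varepsilon}).
\end{equation}
Let $G^\infty_r$ be defined like $G_r$, using the untruncated functions. From \eqref{eq:hhat} we get
\begin{align*}
\Delta_r(G^\infty_r-G_r)&\lesssim\frac{(rL_0)^{1/2}}{qr^2}\int_0^\infty\min(1,rq\xi)\frac{d\xi}{\xi^{3/2}}\ll\frac{Q^{-\kappa/2}}r,\\
\Delta_r(G^\infty_r)&\lesssim\frac1{qr^2}\int_0^\infty\min(1,rq\xi)\min(X,\xi^{-1})\frac{d\xi}\xi\lesssim\min\Big(\frac1r,\frac X{qr^2}\Big).
\end{align*}
We use the first bound for $r\le R_0$. For $r>R_0$ we have $G_r=0$, and we use the second bound together with $X/(qR_0)\le Q^{-\kappa}$. This gives
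\begin{equation}\label{eq:untrunc}
\sum_{(r,q)=1}\Delta_r(G_r)=\sum_{(r,q)=1}\Delta_r(G^\infty_r)+O(Q^{-\kappa/2+\varepsilon}),\qquad\sum_{(r,q)=1}|\Delta_r(G^\infty_r)|\ll Q^\varepsilon.
\end{equation}

\subsection{Mellin transforms and the one-swap terms}
The Mellin transform of $2\cos(2\pi x)$ is $\cX(1-s)$. Hence, for $\xi>0$,
\[
\widehat v_\alpha(\xi)=\frac1{2\pi i}\int_{(\frac1{10})}\widetilde V(s)X^s\cX(\tfrac12+\alpha+s)\xi^{-1/2+\alpha+s}ds.
\]
Thus $G^\infty_r$ is a superposition of powers $\xi^{-w}$, where $w=1-\alpha-\beta-z$ has real part $4/5+o(1)$. For $0<\re w<1$ we have $\zeta(w)=-w\int_0^\infty\{y\}y^{-w-1}dy$, and so
\[
\Delta_r(\xi^{-w})=2q^{w-1}r^w\zeta(w)\prod_{p\mid rq}(1-p^{-w}).
\]
The sum over $r$ and the integrals converge absolutely. The next lemma therefore shows that $\sum_{(r,q)=1}\Delta_r(G^\infty_r)=2J_1(q)$. With \eqref{eq:ODelta} and \eqref{eq:untrunc}, this completes the proof of Proposition \ref{prop:model} and of Theorem \ref{thm:main}. For $q=1$ and $C=D=\emptyset$, an identity of this kind appears in \cite{CK}.

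\begin{lem}\label{lem:euler}
For $\re z=1/5$ and $w=1-\alpha-\beta-z$,
\[
Z_q(\alpha,\beta;z)=\zeta(w)\sum_{(r,q)=1}P_{\alpha,q}(r)P'_{\beta,q}(r)\,r^w\prod_{p\mid rq}(1-p^{-w}).
\]
\end{lem}

\begin{proof}
Let $Z_{q,p}$ be the Euler factor of \eqref{eq:Z} at $p$, which is $1$ for $p\mid q$. Write $U=U_{\alpha,p}$ and $U'=U'_{\beta,p}$. Extracting the divergent zeta factors means that
\begin{equation}\label{eq:Zprod}
Z_q(\alpha,\beta;z)=\zeta(w)P_\alpha(1)P'_\beta(1)\prod_p\frac{(1-p^{-w})Z_{q,p}}{U(0)U'(0)}.
\end{equation}
The $n$th term of \eqref{eq:Z} equals $n^{-w}\sum_{d\mid n,\,d'\mid n}u_\alpha(d)u'_\beta(d')(dd')^w$. For $p\nmid q$ we therefore have
\[
(1-p^{-w})Z_{q,p}=\sum_{i,l\ge0}u_\alpha(p^i)u'_\beta(p^l)p^{w\min(i,l)}=U(0)U'(0)+(1-p^{-w})\sum_{j\ge1}U(j)U'(j)p^{jw}.
\]
This shows that the product in \eqref{eq:Zprod} converges absolutely. Expanding it gives the stated sum.
\end{proof}

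\section{The sum over primes}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
Take $A=B=\{0\}$, $C=\{\gamma\}$ and $D=\{\gamma'\}$ in Theorem \ref{thm:main}(i). Apply $\partial_\gamma\partial_{\gamma'}$ at $\gamma=\gamma'=0$. By Cauchy's formula this costs a factor $(\log Q)^2$ in the error term. The coefficients become $\Lambda(n)$. Put $I=\int_0^\infty V(x)^2dx/x$. By the prime number theorem, $J_0(q)$ becomes $I\log X+O(1)$.

At $\gamma=0$, the function $P_{0,q}(r)$ vanishes and has derivative $q\mu(r)/\phi(rq)$. By Lemma \ref{lem:euler}, $Z_q$ becomes $\zeta(1-z)\zeta(1+z)\mathcal A_q(z)$, where
\[
\mathcal A_q(z)=\prod_{p\mid q}\frac{(1-p^{z-1})(1-p^{-z-1})}{(1-1/p)^2}\prod_{p\nmid q}\Big(1-\frac1{p^{1+z}}\Big)\Big(1+\frac{p^{1-z}-1}{(p-1)^2}\Big).
\]
Every factor equals $1$ at $z=0$, and those with $p\mid q$ are even in $z$. Hence $\mathcal A_q(0)=1$ and $\mathcal A_q'(0)\ll1$. In the strip $|\re z|\le1/4$, the function $\mathcal A_q$ is holomorphic and $O(\prod_{p\mid q}(1+p^{-1/2}))$. This last product is bounded on average over $q$.

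Since $V$ vanishes near $0$, its Mellin transform is entire. Move $s_2$ to the line $\re s_2=-1/5$. As $X\ge Q$, the new integral is $O(1)$ on average over $q$. We cross only the double pole at $z=0$. There we use
\[
\cX(\tfrac12+s_1)\cX(\tfrac12-s_1)=1,\qquad\frac1{2\pi i}\int_{(\frac1{10})}\widetilde V(s_1)\widetilde V(-s_1)\,ds_1=I,
\]
and find that the pole contributes $-I\log(X/q)+O(1)$. Adding the diagonal term gives $I\log q+O(1)$ on average, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} S. Baluyot and C. L. Turnage-Butterbaugh, \emph{Twisted $2k$th moments of primitive Dirichlet $L$-functions: beyond the diagonal}, arXiv:2205.00641.

\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M. Radziwi{\l}{\l}, \emph{Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve}, Q. J. Math. 65 (2014).

\bibitem{CLMR} V. Chandee, X. Li, K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{The eighth moment of Dirichlet $L$-functions II}, Duke Math. J. 173 (2024).

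\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).

\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{CK} J. B. Conrey and J. P. Keating, \emph{Moments of zeta and correlations of divisor-sums: III}, Indag. Math. 26 (2015).

\bibitem{CKLT} J. B. Conrey, C.-H. Kwan, Y. Lin and C. L. Turnage-Butterbaugh, \emph{Critical zeros and unconditional mean value theorems for twisted $\mathrm{PGL}(2)$ and $\mathrm{PGL}(3)$ $L$-functions}, arXiv:2607.00282.

\bibitem{GV} D. A. Goldston and R. C. Vaughan, \emph{On the Montgomery--Hooley asymptotic formula}, in Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997.

\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017).

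\bibitem{HB} D. R. Heath-Brown, \emph{The density of zeros of Dirichlet's $L$-functions}, Canad. J. Math. 31 (1979).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{RS} B. Rodgers and K. Soundararajan, \emph{The variance of divisor sums in arithmetic progressions}, Forum Math. 30 (2018).

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\end{thebibliography}
\end{document}
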